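\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Estimating Normalizing Constants from Finite Sums and Stochastic Gradients: Algorithms and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of queries needed to estimate $Z=\int_{\R^d}e^{-f}$ within a factor $1\pm\ep$, where $f$ is $\mu$-strongly convex and $L$-smooth and $\kappa=L/\mu$. If $f$ is an average of $m$ convex $L$-smooth functions and a query sees one of them, we show that the complexity is
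\[
\widetilde\Theta\Bigl(m+\frac{d\,\min\{\kappa,\sqrt{m\kappa},m+d\}}{\ep^2}\Bigr).
\]
When $m+d$ is the smallest of the three terms, the upper bound also has a preprocessing cost polynomial in $m,d,\kappa$. If queries return values and gradients with noise variances $\sigma_0^2$ and $\sigma_1^2$, we show that $\tO((d\sqrt\kappa+\sigma_1^2/\mu+\sigma_0^2)/\ep^2)$ queries suffice. The noise terms are dimension-free, and the bound is optimal up to logarithms for $\kappa,\sigma_1^2/\mu\le d^2$. The lower bounds need only $d\ge C\log(d/\ep)$.
\end{abstract}

\section{Introduction}

The normalizing constant of a density $\rho\propto e^{-f}$ on $\R^d$ is $Z=\int e^{-f(x)}dx$. We want to estimate it within a factor $1\pm\ep$, with probability at least $3/4$, when $f$ is $\mu$-strongly convex and $L$-smooth. Ge, Lee and Lu \cite{GLL} did this with $\tO((d^{4/3}\kappa+d^{7/6}\kappa^{7/6})/\ep^2)$ exact gradient queries, and proved a lower bound of $d^{1-o(1)}/\ep^{2-o(1)}$. They left open the gap between these bounds, and also the settings in which $f$ is a sum of simpler functions or only stochastic gradients are available.

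Those two settings are the usual ones in Bayesian statistics, where $Z$ is a marginal likelihood and one exact gradient costs a pass over the data. We treat both.
\begin{itemize}
\item \emph{Finite sums.} Here $f=\frac1m\sum_{i=1}^mf_i$, where each $f_i$ is convex and $L$-smooth. Only the average has to be strongly convex. A query $(i,x)$ returns $f_i(x)$ and $\nabla f_i(x)$.
\item \emph{Noisy queries.} A query $x$ returns fresh unbiased estimates $\hat f$ and $\hat g$ of $f(x)$ and $\nabla f(x)$. Their law may depend arbitrarily on $x$, subject to $\E(\hat f-f(x))^2\le\sigma_0^2$ and $\E|\hat g-\nabla f(x)|^2\le\sigma_1^2$.
\end{itemize}

\begin{theorem}[Upper bound for finite sums]\label{t:sum}
For a finite sum, $Z$ can be estimated within $1\pm\ep$ with probability $3/4$ using each of the following numbers of queries:
\begin{enumerate}
\item $\tO(m+\kappa d/\ep^2)$;
\item $\tO((m+\sqrt{m\kappa})\,d/\ep^2)$;
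\item $\tO(md^2/\ep^2)$;
\item $\tO((m+d)\,d/\ep^2+(md\kappa)^{C})$, for a universal constant $C$.
\end{enumerate}
\end{theorem}

The first algorithm makes two passes over the data. Apart from these, it uses fewer gradients of single summands than \cite{GLL} uses full gradients, up to logarithms, however large $m$ is.

\begin{theorem}[Upper bound for noisy queries]\label{t:noise}
With noisy queries, $Z$ can be estimated within $1\pm\ep$ with probability $3/4$ using $\tO\bigl((d\sqrt\kappa+\sigma_1^2/\mu+\sigma_0^2)/\ep^2\bigr)$ queries.
\end{theorem}

In particular, gradient noise of variance $\mu\sqrt\kappa$ in every coordinate does not increase the bound.

\begin{theorem}[Lower bound]\label{t:lb}
Let $\kappa\ge2$, $\ep\le1/10$ and $d\ge C\log(d/\ep)$. An algorithm that estimates $Z$ within $1\pm\ep$ with probability $3/4$ needs
\begin{enumerate}
\item $\Omega\Bigl(m+\dfrac{d\,\min\{\kappa,\sqrt{m\kappa},m+d\}}{\ep^2\log^6(d/\ep)}\Bigr)$ queries for finite sums;
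\item $\tOm\Bigl(\dfrac{d\min\{\sqrt\kappa,d\}+\min\{\sigma_1^2/\mu,d^2\}+\sigma_0^2}{\ep^2}\Bigr)$ noisy queries.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem~\ref{t:lb}, the finite-sum bounds match up to logarithms at every accuracy if $m+d\ge\min\{\kappa,\sqrt{m\kappa}\}$. They also match if $m=O(1)$, which includes the setting of \cite{GLL}. In the remaining range we prove a match only for $\ep\le(md\kappa)^{-C}$, because of the additive term in Theorem~\ref{t:sum}(4). The bounds for noisy queries match when $\kappa\le d^2$ and $\sigma_1^2\le\mu d^2$.

\subsection{Notation and Assumptions}

We rescale so that $\mu=1$ and $L=\kappa$, and assume $\kappa\ge2$ and $\ep\le1/10$. Smoothness means that the gradient is Lipschitz. Let $x^*$ be the minimizer and $f^*=f(x^*)$. In \cite{GLL} the minimizer is taken to be the origin. We assume only
\[
f(0)\le f^*+d,\qquad\text{so that }|x^*|^2\le2d .
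\]
One run of an optimization method from Theorem~\ref{t:opt} finds such an origin, at a cost logarithmic in the initial gap.

The letters $c,C$ denote universal constants. Put $\LL=\lceil C_0\log(md\kappa/\ep)\rceil$ with $C_0$ large, where $m=1$ for noisy queries. The notation $\tO,\tOm$ hides powers of $\LL$, and $a\lesssim b$ means $a=\tO(b)$. A quantity is \emph{negligible} if it is $O(e^{-c\LL^2})$. It stays negligible after multiplication by a polynomial in $m,d,\kappa,1/\ep$. We bound expected numbers of queries. Stopping at $100$ times the bound adds at most $0.01$ to the failure probability.

\subsection{Roadmap}

Section~\ref{s:rel} reviews earlier work. Section~\ref{s:var} expresses $\log Z$ through a random convex program. Section~\ref{s:ml} gives the algorithms and Section~\ref{s:lb} describes the hard instances. Most proofs are in the appendices, and Appendix~\ref{a:tools} states the results that we cite.

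\section{Related works}\label{s:rel}

Non-asymptotic bounds for normalizing constants have mostly come from annealing combined with a sampler \cite{LV06,BDM,GLL}. Annealing uses $\tO(d/\ep^2)$ samples \cite[Appendix B]{GLL}, so progress on sampling carries over. Recent samplers have accelerated dependence on $\kappa$ \cite{CCLZ} or subpolynomial dependence on $d$ \cite{Ope,GYH}. In particular, the sampler of \cite{GYH} gives $O_\nu(\kappa d\ep^{-2}(d\kappa/\ep)^\nu)$ exact gradients for every $\nu>0$. For a finite sum, each of these costs $m$ queries. Theorem~\ref{t:sum}(1) removes both this factor $m$ and the factor $(d\kappa/\ep)^\nu$.

Sampling with stochastic or variance-reduced gradients is studied in \cite{CFMBJ,CCDR}. Inside annealing, the cost of the noise is paid again for each sample. For finite-sum optimization, the optimal rate in high dimension is $\widetilde\Theta(m+\sqrt{m\kappa})$ \cite{WS,LLZ}. We know of no earlier matching bounds for normalizing constants in either of our models.

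We use several known ideas. The formula in Section~\ref{s:var} is a quantitative, finite-dimensional form of the dimensional reduction of Parisi and Sourlas \cite{PS}, which was made rigorous in \cite{KLP,ADG}. We prove the form we need directly. Estimating partition functions by randomly perturbed optimization also appears in \cite{HJ}. Our estimator combines the Gaussian interpolation of Maurey and Pisier \cite{Pis} with multilevel Monte Carlo \cite{Gil}. The proof of Theorem~\ref{t:sum}(4) uses the velocity jumps of Monmarch\'e, Rousset and Zitt \cite{MRZ}, a convexity argument for cooling schedules in the spirit of \cite{SVV}, and the paired product estimator \cite{Hub}. Our lower bounds keep the outline of \cite{GLL}: they hide a small bias in independent blocks of coordinates.

\section{A Variational Formula for the Normalizing Constant}\label{s:var}

Let $R=\LL^3$ and $\T=(\R/R\mathbb Z)^2$, with Lebesgue measure. Let $\mathcal H\subset L^2(\T;\R^d)$ be the space of real trigonometric polynomials with frequencies $p\in\mathbb Z^2/R$, $|p|_\infty\le\LL$. These have degree $N=\LL R$ in each variable, so $\dim\mathcal H\lesssim d$.

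Let $S$ multiply the mode $e^{2\pi ip\cdot z}$ by $e^{-\pi|p|^2/2}$ for these $p$, and by $0$ for all other $p$. Then $K=S^2$ is convolution with a scalar kernel. By Poisson summation, $K(z)-e^{-\pi|z|^2}$ is negligible on $[-R/2,R/2]^2$. In particular $|Su(z)|\le2\|u\|$.

The function $g(x)=f(x)-|x|^2/2$ is convex. For a standard Gaussian $\xi\in\mathcal H$, define
\[
J(u)=\tfrac12\|u-\xi\|^2+\int_\T g(Su(z))\,dz,\qquad \En(\xi)=\min_{u\in\mathcal H}J(u),
\]
and let $u(\xi)$ be the minimizer. Thus $\En$ is a Moreau envelope, $u(\cdot)$ is $1$-Lipschitz, and $\nabla\En(\xi)=\xi-u(\xi)$. At $\xi=0$ the minimizer is the constant function $x^*$. Hence
\begin{equation}\label{e:r}
\|u(\xi)\|\le r:=\|\xi\|+R\sqrt{2d},\qquad \E r^2\lesssim d .
\end{equation}

\begin{lemma}[Variational formula]\label{l:var}
$\bigl|\log Z-\frac d2\log2\pi+R^{-2}\,\E\En(\xi)\bigr|\le\ep/10$.
\end{lemma}

For example, if $g=\lambda|x|^2/2$, then $R^{-2}\E\En$ is a Riemann sum for $\frac d2\int_{\R^2}\frac{\lambda e^{-\pi|p|^2}}{1+\lambda e^{-\pi|p|^2}}dp=\frac d2\log(1+\lambda)$.

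For $n>2N$, let $\int_n$ denote $R^2$ times the average over the uniform $n\times n$ grid in $\T$. Replacing $\int_\T$ by $\int_n$ defines $J_n$, $\En_n$ and $u_n$. The grid rule is exact in degree less than $n$. Therefore $J_n$ is $1$-strongly convex and $\kappa$-smooth, and $u_n$ also satisfies \eqref{e:r}.

\begin{lemma}[Grid error]\label{l:grid}
$|\En_n(\xi)-\En(\xi)|+\|u_n(\xi)-u(\xi)\|^2\le C(N/n)^2r^2$.
\end{lemma}

This error does not grow with $\kappa$, apart from the logarithms in $N$ and $r$. Both lemmas are proved in Appendix~\ref{a:var}.

\section{Estimating the Normalizing Constant using Multilevel Optimization}\label{s:ml}

For $c\ep^2\le v\le d$, choose $n=n(v)$ with $n^2\lesssim d/v$ so that the bound in Lemma~\ref{l:grid} has mean at most $v$. A \emph{$v$-solution} is the output $\hat u$ of a randomized algorithm with input $\xi$ such that $\E[J_n(\hat u)-\En_n(\xi)]\le v$. This expectation includes the Gaussian $\xi$. By strong convexity,
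\begin{equation}\label{e:sol}
\E\|\hat u-u(\xi)\|^2\le6v,\qquad \E|J_n(\hat u)-\En(\xi)|\le2v .
\end{equation}

\subsection{Insufficiency of averaging minimum values}

Stochastic methods find a $v$-solution at a cost proportional to $1/v$. The resulting value $J_n(\hat u)$ has an error of order $v$, and so can have an error variance of order $v^2$. Multilevel Monte Carlo needs variance of order $v$ to balance the cost. At the coarse levels, where $v$ is as large as $d$, this loses a power of $d$. We avoid the loss by computing only one minimum value. All other runs contribute only their approximate minimizers.

\subsection{The multilevel estimator}

\begin{lemma}\label{l:ml}
Suppose that a $v$-solution costs $\tO(Q_1/v)$ queries. Suppose also that, for $v=c\ep$, the value $J_n(\hat u)$ can be estimated within $\ep/10$ with probability $0.9$ using $Q_2$ queries. Then $Z$ can be estimated within $1\pm\ep$ with probability $3/4$ using $\tO(Q_1/\ep^2+Q_2)$ queries.
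\end{lemma}

\begin{proof}
Draw one Gaussian $\xi_0$, compute a $c\ep$-solution for it, and estimate its value. By \eqref{e:sol}, this gives $\En(\xi_0)$ within $\ep/5$ with probability $0.89$.

For an independent Gaussian $\zeta\in\mathcal H$ and a uniform $\theta\in[0,\pi/2]$, put
\[
\xi=\xi_0\cos\theta+\zeta\sin\theta,\qquad \xi'=-\xi_0\sin\theta+\zeta\cos\theta .
\]
Integrating along the arc from $\xi_0$ to $\zeta$ gives
\begin{equation}\label{e:MP}
\E\En-\En(\xi_0)=\tfrac\pi2\,\E\bigl[\ip{\nabla\En(\xi)}{\xi'}\mid\xi_0\bigr].
\end{equation}
Let $v_l=2^{-l}d$ for $0\le l\le\bar l$, where $v_{\bar l}$ is a small multiple of $\ep^2$. Let $\hat u_l$ be a $v_l$-solution for $\xi$. Put $w_l=\xi-\hat u_l$, $w_{-1}=0$, and
\[
Y_l=\tfrac\pi2\ip{w_l-w_{l-1}}{\xi'} .
\]
We estimate \eqref{e:MP} by $\sum_l\bar Y_l$, where $\bar Y_l$ averages $N_l$ copies of $Y_l$. All copies share $\xi_0$ and are otherwise independent.

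Without conditioning on $\xi_0$, the vectors $\xi$ and $\xi'$ are independent standard Gaussians. The solver sees only $\xi$. Therefore $\E\ip w{\xi'}^2=\E\|w\|^2$, both for $w=w_l-w_{l-1}$ and for $w=w_{\bar l}-\nabla\En(\xi)$. Split the error into bias and variance given $\xi_0$, and then average over $\xi_0$. By \eqref{e:r} and \eqref{e:sol}, the mean squared error is at most
\[
Cv_{\bar l}+\sum_l\tO(v_l)/N_l .
\]
With $N_l=\tO(v_l/\ep^2)$, the error is below $\ep/10$ with probability $0.99$, and each level costs $\tO(Q_1/\ep^2)$. Lemma~\ref{l:var} now gives $\log Z$ within $0.4\ep$.
\end{proof}

\begin{lemma}[Solvers]\label{l:solve}
The hypotheses of Lemma~\ref{l:ml} hold as follows.
\begin{enumerate}
\item For noisy queries, with $Q_1=d\sqrt\kappa+\sigma_1^2$ and $Q_2\lesssim d/\ep+\sigma_0^2/\ep^2$.
\item For finite sums, with $Q_1=d\min\{m+\sqrt{m\kappa},md\}$ and $Q_2\lesssim md/\ep$.
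\item For finite sums, after $m$ initial queries, with $Q_1=\kappa d$ and $Q_2\le m+\tO(\kappa d/\ep^2)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:solve}. These two lemmas give Theorem~\ref{t:noise} and parts 1--3 of Theorem~\ref{t:sum}.

\subsection{Large condition numbers}

Theorem~\ref{t:sum}(4) needs a different method, since a cutting-plane solver spends $md$ queries per grid point and we can afford only $m+d$. We anneal the steepness of the summands. At level $k$, each summand is replaced by a Lipschitz approximation, with Lipschitz constants adding up to about $k(m+d)$. A velocity jump process then produces one effective sample with $\tO(k(m+d))$ queries. Pr\'ekopa's theorem shows that the approximation changes $\log Z$ by only $\tO(d/k)$, so $\tO(d/(k\ep^2))$ samples suffice to pass from level $k$ to level $2k$. The product of these two costs does not depend on $k$. Appendix~\ref{a:jump} has the details.

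\section{Lower Bound on the Number of Queries}\label{s:lb}

For finite sums, each summand is a smoothed maximum of randomly chosen functions $|\ip ax|$, within each block of coordinates. A coin decides whether each direction $a$ is present. Multiplying the probability of heads by $1+\gamma$ changes $\log Z$ by $\tOm(\gamma d)$. To detect this with $\gamma\approx\ep/d$, an algorithm must uncover about $d^2/\ep^2$ present directions.

A query sees only the directions that nearly attain the maximum. Larger $\kappa$ allows a sharper maximum, and hence fewer and larger blocks. Larger $m$ spreads the directions over more summands. Both effects reduce what one query reveals, to about $d/\min\{\kappa,\sqrt{m\kappa},m+d\}$ present directions.

For gradient noise, we instead hide the variance of many small Gaussian coefficients, and let the oracle erase most gradients. Both constructions are analyzed in Appendix~\ref{a:lb}.

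\section{Conclusion and Future Work}

For finite sums we have determined the coefficient of $\ep^{-2}$, up to logarithms, for all $m,d,\kappa$ covered by Theorem~\ref{t:lb}. We have not removed the additive term in Theorem~\ref{t:sum}(4). It comes from centering and rounding every intermediate distribution, and we expect that it is unnecessary. For noisy queries, the complexity remains open when $\kappa$ or $\sigma_1^2/\mu$ exceeds $d^2$. In that range cutting planes and finite differences can become competitive.

\begin{thebibliography}{99}\small
\bibitem{ADG} S. Albeverio, F. C. De Vecchi, M. Gubinelli. Elliptic stochastic quantization. \emph{Ann. Probab.} 48, 2020.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BDM} N. Brosse, A. Durmus, E. Moulines. Normalizing constants of log-concave densities. \emph{Electron. J. Stat.} 12, 2018.
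\bibitem{Bub} S. Bubeck. Convex optimization: algorithms and complexity. \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{CFMBJ} N. Chatterji, N. Flammarion, Y. Ma, P. Bartlett, M. Jordan. On the theory of variance reduction for stochastic gradient Monte Carlo. ICML, 2018.
\bibitem{CCDR} F. Chen, S. Chewi, C. Daskalakis, A. Rakhlin. High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu, M. S. Zhang. Accelerated high-accuracy sampling from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214, 2004.
\bibitem{GLL} R. Ge, H. Lee, J. Lu. Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. STOC, 2020. arXiv:1911.03043.
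\bibitem{GL} S. Ghadimi, G. Lan. Optimal stochastic approximation algorithms for strongly convex stochastic composite optimization, II. \emph{SIAM J. Optim.} 23, 2013.
\bibitem{Gil} M. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56, 2008.
\bibitem{GYH} W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442.
\bibitem{HJ} T. Hazan, T. Jaakkola. On the partition function and random maximum a-posteriori perturbations. ICML, 2012.
\bibitem{Hub} M. Huber. Approximation algorithms for the normalizing constant of Gibbs distributions. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{Kla} B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}, 2023.
\bibitem{KLP} A. Klein, L. J. Landau, J. F. Perez. Supersymmetry and the Parisi--Sourlas dimensional reduction: a rigorous proof. \emph{Comm. Math. Phys.} 94, 1984.
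\bibitem{LLZ} G. Lan, Z. Li, Y. Zhou. A unified variance-reduced accelerated gradient method for convex optimization. NeurIPS, 2019.
\bibitem{LV06} L. Lov\'asz, S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. FOCS, 2006.
\bibitem{LV07} L. Lov\'asz, S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{MRZ} P. Monmarch\'e, M. Rousset, P.-A. Zitt. Exact targeting of Gibbs distributions using velocity-jump processes. arXiv:2008.09360.
\bibitem{Ope} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.
\bibitem{PS} G. Parisi, N. Sourlas. Random magnetic fields, supersymmetry, and negative dimensions. \emph{Phys. Rev. Lett.} 43, 1979.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. Lecture Notes in Math. 1206, 1986.
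\bibitem{SVV} D. \v Stefankovi\v c, S. Vempala, E. Vigoda. Adaptive simulated annealing: a near-optimal connection between sampling and counting. \emph{J. ACM} 56, 2009.
\bibitem{WS} B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
\end{thebibliography}

\appendix

\section{Proofs for the Variational Formula}\label{a:var}

We write $A(z,w)$ for the matrix-valued kernel of an operator $A$, and $\partial_j$ for $\partial/\partial z_j$.

\begin{lemma}\label{l:ker}
Let $V:\T\to\R^{d\times d}$ be continuous with $0\preceq V\preceq\kappa I$, acting by multiplication. Put $M=(I+SVS)^{-1}$ and $G=SMS$. For $j=1,2$ and $z\in[-R/2,R/2]^2$, the matrix
\[
(SM\partial_jMS)(z,0)+2\pi z_jG(z,0)
\]
is negligible.
\end{lemma}

\begin{proof}
Take $j=1$ and let $a=1/(6\LL)$. For complex $\theta$ with $|\operatorname{Im}\theta|\le a$, let $K_\theta$ have multiplier $e^{-\pi((p_1+\theta)^2+p_2^2)}$ on \emph{all} $p\in\mathbb Z^2/R$. Write $K_\theta=W\Omega W$, where $W$ is a positive multiplier and $\Omega$ is a unitary one.

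Call a mode low if $|p+(\operatorname{Re}\theta,0)|\le\LL$. On low modes the phase of $\Omega$ is at most $\pi/3$ in absolute value, and on the other modes $W$ is negligible. So $\Omega^{-1}+WVW$ is a negligible perturbation of a block diagonal operator. The low block has real part at least $1/2$ and the other block is unitary. Hence the inverse has norm at most $4$. It follows that
\[
G_\theta:=(I+K_\theta V)^{-1}K_\theta=W(\Omega^{-1}+WVW)^{-1}W
\]
is analytic in $\theta$, and that $\|G_\theta(z,w)\|\le4R^{-2}\sum_pW(p)^2\le C$.

We have $K_{\theta+1/R}=e^{-2\pi iz_1/R}K_\theta e^{2\pi iz_1/R}$, and these exponentials commute with $V$. Thus $\Xi(\theta)=e^{2\pi i\theta z_1}G_\theta(z,0)$ has period $1/R$. It is bounded by $Ce^{\pi aR}$ in the strip. Shifting the contour bounds its $k$th Fourier coefficient by $Ce^{\pi aR-2\pi aR|k|}$. Since $aR=\LL^2/6$, the derivative $\Xi'(0)$ is negligible. At $\theta=0$ we have $\partial_\theta K_\theta=i\partial_1K_0$, so
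\[
\Xi'(0)=i\bigl[2\pi z_1G_0+(I-G_0V)(\partial_1K_0)(I-VG_0)\bigr](z,0).
\]

It remains to replace $K_0$ by $K$. The kernels of $K-K_0$ and $\partial_1(K-K_0)$ are uniformly negligible. The kernels of $G$ and $G_0$ are bounded, and $G-G_0=(I-GV)(K-K_0)(I-VG_0)$. So the replacement has negligible effect. Finally, $SM=(I-GV)S$, and therefore $(I-GV)(\partial_1K)(I-VG)=SM\partial_1MS$.
\end{proof}

\begin{lemma}\label{l:stein}
Let $g$ be any convex $\kappa$-smooth $C^3$ function with bounded third derivatives and $|\nabla g(0)|\le e^{O(\LL)}$. Let $\phi=Su(\xi)$ and $X=\phi(0)$. If $F:\R^d\to\R^d$ is $C^1$ and $|F(x)|+\|\nabla F(x)\|\le e^{O(\LL)}(1+|x|)$, then
\[
\E\bigl[\ip{F(X)}{X+\nabla g(X)}-\dv F(X)\bigr]
\]
is negligible.
\end{lemma}

\begin{proof}
We have $\sup_z|\phi(z)|\le2\|\xi\|+2R|\nabla g(0)|$, so every moment that multiplies an error below is $e^{O(\LL)}$. The optimality condition is $u+S\nabla g(Su)=\xi$. Hence the Jacobian of $u(\xi)$ is the operator $M$ of Lemma~\ref{l:ker}, with $V=\nabla^2g(\phi)$. Define
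\[
q(z)=\E\ip{F(X)}{\nabla g(\phi(z))},\qquad b(z)=\E\tr\bigl[V(z)G(z,0)\nabla F(X)^\top\bigr].
\]

Translating $\xi$ translates $\phi$. So $\partial_j\phi(z)$ is the derivative of $\phi(z)$ with respect to $\xi$ in the direction $\partial_j\xi$. For scalar functions $\alpha,\beta$ of $\xi$, Gaussian integration by parts gives
\[
\E[\alpha\ip{\nabla\beta}{\partial_j\xi}]=\E\ip{\nabla\beta}{\partial_j\nabla\alpha}.
\]
The term containing $\nabla^2\beta$ vanishes because $\partial_j$ is antisymmetric on $\mathcal H$. Apply this to matching coordinates of $F(X)$ and $\nabla g(\phi(z))$, and sum. By Lemma~\ref{l:ker},
\begin{equation}\label{e:ward}
\partial_jq(z)=\E\tr\bigl[V(z)(SM\partial_jMS)(z,0)\nabla F(X)^\top\bigr]=-2\pi z_jb(z)+\text{negligible}.
\end{equation}

Next, $X=S\xi(0)-\int K(z)\nabla g(\phi(z))dz$. Integration by parts gives $\E\ip{F(X)}{S\xi(0)}=\E\tr[G(0,0)\nabla F(X)^\top]$. Using $G=K-KVG$, we obtain
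\[
\E\ip{F(X)}X=K(0)\,\E\dv F(X)-\int_\T K(z)\,(q(z)+b(z))\,dz .
\]
Up to negligible errors, we may replace $K(z)$ by $e^{-\pi|z|^2}$ and $\T$ by the disk of radius $R/2$. In polar coordinates with radius $s$, \eqref{e:ward} says that $\partial_s(e^{-\pi s^2}q)=-2\pi se^{-\pi s^2}(q+b)$ up to a negligible error. So the last integral is $q(0)$ up to a negligible error.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:var}]
Convolve $g$ with a Gaussian of variance $\ep/(50\kappa d)$ per coordinate. This changes $g$ uniformly by at most $\ep/100$, and so changes each of $\log Z$ and $R^{-2}\En$ by at most $\ep/100$. We may therefore assume that $g$ is smooth, with $\|\nabla^3g\|_\infty\le e^{O(\LL)}$.

For $t\in[0,1]$, replace $g$ by $tg$, and denote the resulting objects by $f_t,\rho_t,Z_t,\En_t,X_t$. Let $P_s$ be the semigroup of the diffusion $dY=-\nabla f_t(Y)ds+\sqrt2\,dB$. The function $h=\int_0^\infty(P_sg-\E_{\rho_t}g)ds$ solves
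\[
\ip{\nabla f_t}{\nabla h}-\Delta h=g-\E_{\rho_t}g .
\]
Since $\nabla^2f_t\succeq I$, the first and second derivatives of $Y_s$ in its starting point are bounded by $e^{-s}$ and $\|\nabla^3g\|_\infty e^{-s}$. Also $\E_x|\nabla g(Y_s)|\le e^{O(\LL)}(1+|x|)$. Thus Lemma~\ref{l:stein} applies to $tg$ and $F=\nabla h$, and $\E g(X_t)-\E_{\rho_t}g$ is negligible.

By the envelope theorem and translation invariance, $\frac d{dt}\E\En_t=R^2\,\E g(X_t)$. Also $\frac d{dt}\log Z_t=-\E_{\rho_t}g$. Integrate from $t=0$, where $\En_0=0$ and $Z_0=(2\pi)^{d/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:grid}]
Let $k$ be a product of two Jackson kernels on $\T$. It is a nonnegative even trigonometric polynomial of degree at most $n/2$ in each variable, with integral $1$ and second moment $O(R^2/n^2)$. Let $B$ be convolution with $k$ on $\mathcal H$. Then $\|B\|\le1$ and $\tau:=\|I-B\|\le C(N/n)^2$.

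For $\phi\in\mathcal H$, exactness of the grid rule gives
\[
B\phi(z)=\int_\T k(z-\cdot)\phi=\int_nk(z-\cdot)\phi,\qquad \int_nk(z-\cdot)=1 .
\]
Applying Jensen's inequality to each representation of $B\phi$, we get
\[
\int_ng(B\phi)\le\int_\T g(\phi),\qquad \int_\T g(B\phi)\le\int_ng(\phi).
\]
Moreover $\frac12\|Bu-\xi\|^2\le\frac12\|u-\xi\|^2+\tau\|u\|\|\xi\|$, and $B$ commutes with $S$. Hence $J_n(Bu(\xi))\le\En+\tau r^2$ and $J(Bu_n(\xi))\le\En_n+\tau r^2$. This gives $|\En_n-\En|\le\tau r^2$. Strong convexity of $J$ then gives $\|Bu_n-u\|^2\le4\tau r^2$. Finally, $\|Bu_n-u_n\|^2\le\tau^2r^2\le2\tau r^2$.
\end{proof}

\section{Proofs for the Solvers}\label{a:solve}

We prove Lemma~\ref{l:solve}. Each solver starts at $u=0$, where the gap is at most $\kappa r^2/2$.

\paragraph{Part 1.} One query at each grid point gives an unbiased estimate of $\nabla J_n$ with variance at most $4R^4\sigma_1^2/n^2$. By Theorem~\ref{t:opt}(a), a $v$-solution costs
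\[
n^2\cdot\tO\bigl(\sqrt\kappa+\sigma_1^2/(n^2v)\bigr)\lesssim(d\sqrt\kappa+\sigma_1^2)/v
\]
queries. To estimate $J_n(\hat u)$, query the value at each grid point $\lceil CR^4\sigma_0^2/(n^2\ep^2)\rceil$ times and apply Chebyshev's inequality.

\paragraph{Part 2.} The function $q(u)=\frac12\|u-\xi\|^2-\frac12\|Su\|^2$ is convex and $1$-smooth. Thus $J_n$ is the average of the $m$ convex $(\kappa+1)$-smooth functions $q(u)+\int_nf_i(Su)$. The value and gradient of one of these cost $n^2$ queries. Apply Theorem~\ref{t:opt}(b) or (c), and evaluate $J_n(\hat u)$ exactly.

\paragraph{Part 3: the solver.} Query every $f_i$ at the origin and subtract $\ip{\nabla f_i(0)-\nabla f(0)}x$ from it. This leaves $f$ unchanged and makes $\nabla f_i(0)=\nabla f(0)$. For uniform $i$, convexity and smoothness give $\E_i|\nabla f_i(x)-\nabla f_i(x^*)|^2\le2\kappa(f(x)-f^*)$. Use this at $x$ and at $0$, together with $|\nabla f(0)|^2\le2\kappa d$, to get
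\begin{equation}\label{e:grad}
\E_i|\nabla f_i(x)|^2\le12\kappa\,(f(x)-f^*+d).
\end{equation}

Let $\Delta(u)=J_n(u)-\En_n$. We have $q(u)\ge\frac12\|\xi\|^2-\|u\|\|\xi\|$. Also $\En_n\le\frac12\|\xi\|^2+R^2f(0)$ and $\|u\|\le r+\sqrt{2\Delta(u)}$. Therefore
\begin{equation}\label{e:val}
\int_n(f(Su)-f^*)\le2\Delta(u)+R^2d+2r^2 .
\end{equation}
The same argument applies with $J$ and $\int_\T$ in place of $J_n$ and $\int_n$.

A single query, with uniform $i$ and a uniform grid point, gives an unbiased estimate of $\nabla J_n(u)$. By \eqref{e:grad}, \eqref{e:val} and $\|\nabla J_n\|^2\le2\kappa\Delta$, its second moment is at most $\kappa'(\Delta(u)+d+r^2)$ for some $\kappa'\lesssim\kappa$. Run stochastic gradient descent with step $\eta=v/(4\kappa'(d+\E r^2))\le1/\kappa'$. Its iterates satisfy
\[
\E\|u^{t+1}-u_n\|^2\le(1-\eta)\E\|u^t-u_n\|^2-\eta\,\E\Delta(u^t)+\eta v/4 .
\]
After $\tO(1/\eta)$ steps, $\E\|u^t-u_n\|^2\le v/2$. Summing the inequality over the next $\lceil1/\eta\rceil$ steps shows that the average of those iterates is a $v$-solution. The cost is $\tO(\kappa d/v)$.

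\paragraph{Part 3: the value.} Let $\hat u$ be the $c\ep$-solution, $\hat\phi=S\hat u$ and $\phi=Su(\xi)$. Draw a uniform grid point $z_0$ and query every $f_i$ at $\hat\phi(z_0)$. It remains to estimate the mean of
\[
X=f_i(\hat\phi(z))-f_i(\hat\phi(z_0))
\]
over uniform $i$ and uniform grid points $z$, within $\ep/(10R^2)$.

We bound the second moment of $X$, with expectations taken over all the randomness. By \eqref{e:val}, $\E f(\hat\phi(z))-f^*\lesssim d$. The same bound holds for $\phi(z)$, by the version of \eqref{e:val} for $\int_\T$ and translation invariance. So \eqref{e:grad} gives
\[
\E|\nabla f_i(\hat\phi(z))|^2+\E|\nabla f_i(\phi(z))|^2\lesssim\kappa d .
\]
For fixed $i,z,z_0$, the variables $f_i(\phi(z))$ and $f_i(\phi(z_0))$ have the same law, and $\phi(z)$ is $2$-Lipschitz in $\xi$. The Gaussian Poincar\'e inequality therefore gives
\[
\E\bigl(f_i(\phi(z))-f_i(\phi(z_0))\bigr)^2\lesssim\kappa d .
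\]
The event $A=\{\|\hat u-u(\xi)\|\le1\}$ has probability at least $0.99$. On $A$, convexity gives
\[
|f_i(\hat\phi(z))-f_i(\phi(z))|\le2|\nabla f_i(\hat\phi(z))|+2|\nabla f_i(\phi(z))|,
\]
and likewise at $z_0$. Hence $\E[X^2\mathbf 1_A]\lesssim\kappa d$, and $\tO(\kappa d/\ep^2)$ samples of $(i,z)$ suffice. \qed

\section{Estimating the Normalizing Constant using Velocity Jumps}\label{a:jump}

We prove Theorem~\ref{t:sum}(4). In this appendix $\poly$ denotes a polynomial in $m,d,\kappa,\LL$, and $\ep$ enters it only through $\LL$. Preprocessing draws $\poly$ samples by Theorem~\ref{t:lc}(d) and takes empirical means of quantities with $\poly$ second moments. We condition on its success. A log-concave law is \emph{nearly isotropic} if its covariance lies between $I/2$ and $2I$ and its mean has norm at most a small universal constant.

\subsection{Softening the summands}

Let $\tau=1/\poly$ be small. Choose affine coordinates in which $\rho$ has covariance within $\tau$ of $I$ and mean of norm at most $\tau$. In these coordinates $I/(2\kappa)\preceq\nabla^2f\preceq2\kappa I$. Put
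\[
g_i(x)=\tfrac1m\bigl(f_i(x)-f_i(0)-\ip{\nabla f_i(0)}x\bigr)\ge0,\qquad F_\infty=\sum_ig_i+\tau|x|^2 .
\]

For a strongly convex $F$, let $\nu[F]\propto e^{-F-\ip\theta x}$, with $\theta$ chosen to make the mean zero. The Gibbs variational principle gives
\begin{equation}\label{e:Phi}
\Phi(F):=\min_\theta\log\int e^{-F-\ip\theta x}dx=\max_{\nu:\ \E_\nu x=0}\ \bigl\{\operatorname{Ent}(\nu)-\E_\nu F\bigr\},
\end{equation}
where $\operatorname{Ent}$ is differential entropy. A centered $\nu$ falls short of the maximum by $\mathrm{KL}(\nu\,\|\,\nu[F])$.

Let $\rho^*=\nu[F_\infty]$. Then $\rho^*\propto\rho\,e^{-\tau|x|^2-\ip\vartheta x}$ for some $\vartheta$. The Hessian bounds give $|\vartheta|\le\tau\,\poly$, with a polynomial that does not depend on $\tau$. So for small $\tau$, $\rho^*$ is nearly isotropic, and $\rho^*/\rho=1\pm1/\poly$ outside a set that is negligible for both laws.

Let $\alpha_i=\E_{\rho^*}\ip{\nabla g_i(x)}x$. Convexity gives $\alpha_i\ge\E_{\rho^*}g_i$, and integration by parts gives $\sum_i\alpha_i\le d$. From samples of $\rho$, compute weights $\omega_i\in[1+\alpha_i,4(1+\alpha_i)]$. Then $\sum_i\omega_i\le4(m+d)$.

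For a smooth convex $g\ge0$ with $g(0)=0$, and for $\Lambda>0$, define
\begin{equation}\label{e:soft}
g^\Lambda(x)=\max_{y:\ g^*(y)\le\Lambda}\{\ip yx-g^*(y)\}=\min_{s\ge1}\{s\,g(x/s)+\Lambda(s-1)\}.
\end{equation}
Here $g^*$ is the convex conjugate, and the equality is Lagrange duality. The function $g^\Lambda$ is convex, has the same smoothness constant as $g$, and satisfies $0\le g^\Lambda\le g$. Its gradient is $\nabla g(x/s)$ at the optimal $s$. Bisection on $s$ computes its value and gradient with a number of queries logarithmic in the precision. The definition commutes with linear changes of coordinates.

\begin{lemma}\label{l:soft}
\begin{enumerate}
\item If $\nu$ is nearly isotropic, then $g^\Lambda$ is $C(\Lambda+\E_\nu g^\Lambda)$-Lipschitz.
\item If $2\alpha_i\le\Lambda_i\le\infty$, then $\E_{\rho^*}\exp\sum_i(g_i-g_i^{\Lambda_i})\le\exp(2\sum_i\alpha_i/\Lambda_i)$.
\item Outside a $\rho^*$-negligible set, $g_i\le\LL^3\omega_i$ for all $i$, and $\sum_ig_i\le\LL^3d$.
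\end{enumerate}
\end{lemma}

\begin{proof}
(1) A gradient $y$ of $g^\Lambda$ satisfies $g^\Lambda(x)\ge\ip yx-\Lambda$ for all $x$. Now use $g^\Lambda\ge0$ and $\nu(\ip yx\ge c|y|)\ge c$.

(2) Write $\rho^*\propto e^{-\sum g_i-q}$, with $q$ a convex quadratic. The function $s\,g_i(x/s)$ is jointly convex in $(x,s)$. By Pr\'ekopa's theorem,
\[
\psi(s_1,\dots,s_m)=\log\int\exp\Bigl(-\sum_is_ig_i(x/s_i)-q(x)\Bigr)dx
\]
is concave. Also $\partial_i\psi(\mathbf1)=\alpha_i-\E_{\rho^*}g_i\le\alpha_i$. Thus $\psi(s)-\psi(\mathbf1)\le\sum_i\alpha_i(s_i-1)$ when all $s_i\ge1$.

Let the $s_i-1$ be independent exponential variables with rates $\Lambda_i$. Since $s\,g_i(x/s)$ is nonincreasing in $s$, \eqref{e:soft} gives $e^{-g_i^{\Lambda_i}(x)}\le\E e^{-s_ig_i(x/s_i)}$. The expectation in the statement is therefore at most $\E e^{\psi(s)-\psi(\mathbf1)}\le\prod_i(1-\alpha_i/\Lambda_i)^{-1}$.

(3) By (2) with only one finite $\Lambda_i$, we have $\E_{\rho^*}\exp(g_i-g_i^{2\omega_i})\le e$. By (1), $g_i^{2\omega_i}$ is $C\omega_i$-Lipschitz, and its mean is at most $\omega_i$. Apply Theorem~\ref{t:lc}(b). The same argument applies to the single function $\sum_ig_i$ with weight $d$.
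\end{proof}

\subsection{The annealing path}

Let $\bar k$ be a power of two of order $d\LL^{C_1}$, with $C_1$ large. Put $F_1=|x|^2/2$. For $k=2,4,\dots,\bar k$, put
\[
F_k=\tau|x|^2+\sum_i\Bigl(g_i^{k\omega_i}+\frac{(g_i^{k\omega_i})^2}{2k\omega_i}\Bigr).
\]
The squared terms supply curvature that the sampler will need. Lemma~\ref{l:soft}(3) gives $\sum_ig_i^2/\omega_i\lesssim d$, both outside a negligible set and in expectation under $\rho^*$. Together with Lemma~\ref{l:soft}(2), this yields
\begin{equation}\label{e:close}
\Phi(F_k)-\Phi(F_\infty)\lesssim d/k,\qquad \E_{\rho^*}|F_k-F_\infty|\lesssim d/k .
\end{equation}
For the first bound, use the tilt of $\rho^*$ in the minimum in \eqref{e:Phi}. For the second, use Jensen's inequality. Both also hold for $k=1$, because $F_\infty\le2\kappa|x|^2$ and $\E_{\rho^*}(F_1+F_\infty)\le Cd$.

Fix $k<\bar k$. Let $F^\beta=(1-\beta)F_k+\beta F_{2k}$ and $\varphi(\beta)=\Phi(F^\beta)$. By \eqref{e:Phi}, $\varphi$ is convex, with $\varphi'(\beta)=-\E_{\nu[F^\beta]}(F_{2k}-F_k)$. These laws are centered and $2\tau$-strongly log-concave, so $|\varphi'|\le\poly$. Using $\rho^*$ in the maximum in \eqref{e:Phi} bounds $\varphi(1/2)$ from below. With \eqref{e:close} we obtain
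\begin{equation}\label{e:len}
\int_0^1\min\{\beta,1-\beta\}\,d\varphi'(\beta)=\varphi(0)+\varphi(1)-2\varphi(\tfrac12)\lesssim d/k .
\end{equation}

Let $\nu_j=\nu[F^{j/T}]$ for $0\le j\le T$, where $T=\poly$ is large. All $\nu_j$ are centered, so the tilts cancel in the symmetrized KL divergence of $\nu_{j-1}$ and $\nu_j$. That divergence equals $(\varphi'(\frac jT)-\varphi'(\frac{j-1}T))/T$. It bounds the squared Hellinger distance $\eta_j^2=1-\int\sqrt{\nu_{j-1}\nu_j}$. So \eqref{e:len} gives
\begin{equation}\label{e:hel}
\eta_j\le\tfrac12,\qquad \sum_{j=1}^T\min\{j,T+1-j\}\,\eta_j^2\lesssim d/k .
\end{equation}

The tilts are computed in preprocessing. The tilt of $\nu[F]$ equals $-\E_{\nu[F]}\nabla F$, so it has norm at most $\poly$. The objective in the minimum in \eqref{e:Phi} has gradient $-\E x$ and Hessian $\operatorname{Cov}(x)$ under the tilted law. On a ball of radius $\poly$, this Hessian lies between $I/\poly$ and $I/\tau$, by the Cram\'er--Rao and Poincar\'e inequalities. Projected gradient descent with sampled gradients therefore finds each tilt to any accuracy $1/\poly$.

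From now on $\nu_j$ denotes the law with the computed tilt. We take the accuracy high enough that \eqref{e:hel} still holds and that each $\nu_j$ is nearly isotropic after a \emph{linear} change of coordinates. That change of coordinates is also computed from samples.

\subsection{The velocity jump process}

Let $\nu\propto e^{-F}$ be nearly isotropic, where $F=q+\sum_aH_a$. Here $q$ is a convex quadratic, and there are at most $2m$ convex functions $H_a$ with locally Lipschitz gradients. Suppose that continuous functions $n_a(x)$ of polynomial growth satisfy, almost everywhere,
\begin{equation}\label{e:rate}
n_a\ge1+|\nabla H_a|,\qquad \nabla H_a\nabla H_a^\top\preceq n_a\nabla^2H_a .
\end{equation}

The state $(x,v)$ follows $\dot x=v$, $\dot v=-\nabla q(x)$. At rate $1$, $v$ is replaced by a fresh standard Gaussian. In addition, each $a$ causes jumps with generator
\[
\mathcal C_a\Psi(v)=\E_{y,\zeta}\bigl[s_+(\Psi(v')-\Psi(v))\bigr],\qquad s=\ip yv+n_a\zeta,\qquad v'=v-\frac{2s\,y}{|y|^2+n_a^2}.
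\]
Here $\zeta\sim N(0,1)$, and $y$ is an independent random vector with mean $\nabla H_a(x)$ that lies within $1/(2m)$ of its mean.

\begin{lemma}\label{l:jump}
The law $\nu\otimes N(0,I)$ is stationary. In stationarity, for $\chi\in L^2(\nu)$ and $t\ge1$,
\[
\Var\Bigl(\frac1t\int_0^t\chi(x_{t'})\,dt'\Bigr)\lesssim\frac{\Var_\nu\chi}t .
\]
\end{lemma}

\begin{proof}
A jump is the $v$-part of the reflection of $(v,\zeta)\in\R^{d+1}$ with normal $(y,n_a)$. This reflection preserves Gaussian measure and sends $s$ to $-s$. So the Gaussian flux from $v$ to $v'$ equals the flux from $-v'$ to $-v$. Also, the total jump rates at $(x,v)$ and $(x,-v)$ differ by $\sum_a\ip{\nabla H_a}v=\frac d{dt}\sum_aH_a(x)$. The flow preserves volume and $q+|v|^2/2$. Hence, under $\nu\otimes N(0,I)$, every path with finitely many jumps has the same weight as its time reversal with velocities negated. Thus the law at each later time is at most $\nu\otimes N(0,I)$. The jump rate is integrable, so there is no explosion and equality holds.

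For the variance bound, by Theorem~\ref{t:lc}(c) we may take $\chi=\ip{\nabla F}{\nabla h}-\Delta h$, where $h$ is a smooth compactly supported function minus its mean. Write $e_a=\ip y{\nabla h}$. The Bochner identity, the Poincar\'e inequality and \eqref{e:rate} give
\begin{equation}\label{e:boch}
\E h^2+\E|\nabla h|^2+\E\|\nabla^2h\|_{\mathrm F}^2+\sum_a\E\,e_a^2/n_a\lesssim\|\chi\|^2 .
\end{equation}

Let $\mathcal A$ be the generator. For $\Psi$ in its domain, the martingale $\Psi_t-\Psi_0-\int_0^t\mathcal A\Psi$ has variance $2t\ip\Psi{-\mathcal A\Psi}$. Summing the squares of its jumps gives
\[
\ip\Psi{-\mathcal A\Psi}=\mathcal D(\Psi):=\E\Var_v\Psi+\tfrac14\sum_a\E|s|(\Psi(v')-\Psi(v))^2 .
\]

Take $U=h+\ip v{\nabla h}$. For a given $a$, put $\varrho^2=|y|^2+n_a^2$ and
\[
W_a=\frac{|s|}{\varrho^2}+\frac{\ip yv-|y|^2s/\varrho^2}{n_a^2}.
\]
Then $W_a$ is invariant under the reflection, and $\E_{v,\zeta}|s|W_a^2\le C/n_a$. From $2s_+^2=s^2+s|s|$ we get $2\E_\zeta s_+^2/\varrho^2=1+\E_\zeta[sW_a]$. Therefore
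\[
\psi:=\chi+\mathcal AU=\bigl(v^\top\nabla^2h\,v-\Delta h\bigr)-\sum_a\E_{y,\zeta}[e_asW_a].
\]
The first term has mean zero in $v$. For the other terms, the reflection gives $\E[e_asW_a\Psi]=\frac12\E[e_asW_a(\Psi(v)-\Psi(v'))]$. By Cauchy--Schwarz and \eqref{e:boch},
\[
|\ip\psi\Psi|\lesssim\|\chi\|\,\mathcal D(\Psi)^{1/2}.
\]

Apply this to $\Psi=(t^{-1}-\mathcal A)^{-1}\psi$. Since $t^{-1}\|\Psi\|^2+\mathcal D(\Psi)=\ip\psi\Psi$, both terms on the left are $\lesssim\|\chi\|^2$. Also $\|U\|^2+\mathcal D(U)\lesssim\|\chi\|^2$ by \eqref{e:boch}. Finally, $\chi=t^{-1}\Psi-\mathcal A(\Psi+U)$. The martingale decomposition of $\Psi+U$ gives $\E(\int_0^t\chi)^2\lesssim t\|\chi\|^2$.
\end{proof}

\subsection{Estimating the normalizing constant}

\paragraph{Cost of simulation.} Fix a law $\nu=\nu_j$ between levels $k$ and $2k$, and work in its nearly isotropic coordinates. The terms of its potential that need queries have the form $H_a=\beta_a(g+g^2/(2\Lambda))$. Here $\beta_a\in[0,1]$, $g=g_i^\Lambda$ and $\Lambda\in\{k\omega_i,2k\omega_i\}$. Since $\nabla^2H_a\succeq\beta_a\nabla g\nabla g^\top/\Lambda$, condition \eqref{e:rate} holds for
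\[
n_a(x)=\max\bigl\{\bar n_a,\ 1+|\nabla H_a(x)|+\beta_a(\Lambda+g(x))^2/\Lambda\bigr\}.
\]
In preprocessing, choose $\bar n_a$ within a constant factor above $1+\LL^7\beta_a(\Lambda+\E_\nu g)^2/\Lambda$. By Lemma~\ref{l:soft}(1) and Theorem~\ref{t:lc}(b), $n_a(x)=\bar n_a$ outside a negligible set. Moreover $\bar n_a\lesssim\Lambda+\E_\nu H_a$. Convexity, integration by parts and accurate centering give $\sum_a\E_\nu H_a\le\sum_a\E_\nu\ip{\nabla H_a}x\le d+1$. Therefore
\[
\sum_a\bar n_a\lesssim k(m+d).
\]

Bisection gives approximations $y_l$ to $\nabla H_a(x)$ with error $c4^{-l}/m$. Draw $l\ge1$ with probability $2^{-l}$ and set $y=y_0+2^l(y_l-y_{l-1})$. This $y$ has the required properties and costs $\tO(1)$ queries in expectation.

Propose jumps of type $a$ at rate $\LL\bar n_a$, and accept them with probability $s_+/(\LL\bar n_a)$. This reproduces the process except where $n_a\ne\bar n_a$ or $s>\LL\bar n_a$. By stationarity, the expected number of proposals or jumps in that exceptional set is negligible. So a run of length $t$ costs $\tO(k(m+d)t)$ queries.

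We observe $\chi$ at $\lceil t\rceil$ independent uniform times, which adds at most $\Var_\nu\chi/t$ to the variance. Each observable below can be evaluated to negligible error with $\tO(m)$ queries. There are $\poly$ runs, and each starts from its own sample drawn in preprocessing.

\paragraph{Ratios along the path.} Let $e^{-U_j}$ be the unnormalized density of $\nu_j$ and $Z_j$ its integral. Then
\[
\frac{Z_j}{Z_{j-1}}=\frac{\E_{\nu_{j-1}}e^{(U_{j-1}-U_j)/2}}{\E_{\nu_j}e^{(U_j-U_{j-1})/2}} .
\]
Both observables have relative variance $(1-\eta_j^2)^{-2}-1=O(\eta_j^2)$. Estimate them by independent runs of length
\[
t_j=1+\frac{\LL^Cd}{k\ep^2\min\{j,T+1-j\}} .
\]
By Lemma~\ref{l:jump} and \eqref{e:hel}, the relative variances over all $j$ and $k$ add up to at most $c\ep^2$. Apply Chebyshev's inequality to the product of the numerators and to the product of the denominators. The path starts at a Gaussian, so we obtain the normalizing constant of the last law $\bar\nu$ within $1\pm\ep/4$ with probability $0.95$. Each level costs
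\[
\tO\Bigl(k(m+d)\sum_jt_j\Bigr)\lesssim(m+d)d/\ep^2+\poly .
\]

\paragraph{The last ratio.} We have $\log(\rho^*/\bar\nu)=F_{\bar k}-F_\infty+\ell$ for an affine function $\ell$. By \eqref{e:Phi} and \eqref{e:close}, $\mathrm{KL}(\rho^*\|\bar\nu)$ and $\E_{\rho^*}|F_{\bar k}-F_\infty|$ are both $\lesssim d/\bar k$. For $C_1$ large, the inequalities of Pinsker and Markov give $\rho^*(|\ell|\le\LL^{-2})\ge0.9$. By Theorem~\ref{t:lc}(a), $|\ell|\le1$ outside a negligible set. By Lemma~\ref{l:soft}(3), the same is true of the bound $F_{\bar k}-F_\infty\le1$.

Hence $\rho/\bar\nu\le C$ outside a set that is negligible for $\rho$, and therefore also for $\bar\nu$. The observations miss this set except with negligible probability. Away from it, the importance weight from $\bar\nu$ to $\rho$ has negligible relative bias and relative variance $O(1)$. One run of length $\tO(\ep^{-2})$ estimates the last ratio within $1\pm\ep/4$ with probability $0.95$. It costs $\tO(\bar k(m+d)/\ep^2)\lesssim(m+d)d/\ep^2$ queries. \qed

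\section{Proof of the Lower Bound}\label{a:lb}

In each construction we give two distributions of instances whose values of $\log Z$ are separated with probability $0.99$. An estimator of $Z$ distinguishes them with constant advantage. By Pinsker's inequality, the KL divergence between the two transcripts must then be $\Omega(1)$.

\subsection{Finite sums}

For the term $\Omega(m)$, take all $f_i=|x|^2/2$, and with probability $1/2$ subtract $mx_1$ from one uniformly chosen $f_i$. This raises $\log Z$ by $1/2$, and detecting it takes $\Omega(m)$ queries.

\paragraph{Parameters.} Put $n=\min\{m,\lfloor\kappa\rfloor\}$ and $\ell=\kappa/(4n)\ge1/4$. We build $f=|x|^2/2+\sum_{i=1}^nG_i$, with each $G_i$ convex and $\ell$-smooth. To write this as an average, give $G_i$ to $\lfloor m/n\rfloor$ summands of its own, with coefficient $m/\lfloor m/n\rfloor\le2n$. Add $|x|^2/2$ to all $m$ summands. Each summand is then $\kappa$-smooth, and a query sees at most one $G_i$.

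Let $t^2=C\log(d/\ep)$ with $C$ large, and set
\[
k=\max\bigl\{\lceil100t^2\rceil,\ \lfloor\min\{n\sqrt\ell,d\}\rfloor\bigr\},\qquad\lambda=\frac kn,\qquad\delta=\frac1{t\sqrt\ell}.
\]
Then $k\le d$, $\lambda\le Ct^2\sqrt\ell$ and $\delta\le2/t$. Considering $m\ge\kappa$ and $m<\kappa$ separately shows that
\begin{equation}\label{e:cases}
\max\{k,n\}\ge c\min\{\kappa,\sqrt{m\kappa},m+d\}.
\end{equation}
We use $\lfloor d/k\rfloor$ disjoint blocks of $k$ coordinates. Each $G_i$ is a sum over the blocks of independent copies of a random function $g_i$ on $\R^k$, which we now define.

\paragraph{One block.} Let $r_0=\sqrt k/2$ and $h_0(x)=t\max\{1,|x|/r_0\}$. For a uniform unit vector $a$, let $\sigma=\Pr(|a_1|\ge t/r_0)$. The following bounds hold:
\begin{align}
\Pr(|\ip ax|\ge h_0(x)-2\delta)&\le C\sigma&&\text{for all }x,\label{e:c1}\\
\Pr(s-2\delta\le|\ip ax|\le s)&\le Ct\delta\sigma&&\text{for all }x\text{ and }s\ge h_0(x),\label{e:c2}\\
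\Pr(|\ip ax|\ge h_0(x)+2/t)&\ge c\sigma&&\text{for }|x|\ge(1-t^{-2})r_0.\label{e:c3}
\end{align}
Indeed, $a_1$ has density $w(u)\propto(1-u^2)^{(k-3)/2}$. With $u_0=t/r_0\le1/5$, we have $\sigma=\Theta(u_0w(u_0)/t^2)$. The function $uw(u)$ changes by a bounded factor on $u_0(1\pm O(t^{-2}))$ and decreases beyond that range. Finally, $h_0(x)/|x|\ge u_0$, and the window in \eqref{e:c2} has relative width at most $2\delta/t$.

By uniform convergence over halfspaces, there are arbitrarily large finite sets $\mathcal N$ of unit vectors whose uniform measure also satisfies \eqref{e:c1}--\eqref{e:c3}. Fix one for which $p_0=\lambda/(|\mathcal N|\sigma)\le1/4$. For $p\le p_0$, put each $a\in\mathcal N$ in each set $\Pi_i$ independently with probability $p$. Define
\[
h_i(x)=\max\Bigl\{h_0(x),\max_{a\in\Pi_i}|\ip ax|\Bigr\},\qquad g_i(x)=\min_y\Bigl\{\ell\delta\,(h_i(y)-t)+\frac\ell2|x-y|^2\Bigr\},
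\]
and define $g_0$ from $h_0$ in the same way.

The function $g_i$ is even, convex and $\ell$-smooth, and $g_i(0)=0$. Since $h_i$ is $1$-Lipschitz, the minimizing $y$ lies within $\delta$ of $x$, and
\begin{equation}\label{e:mor}
\ell\delta\,(h_i-t-\delta/2)\le g_i\le\ell\delta\,(h_i-t).
\end{equation}
It also follows that, near $x$, the function $g_i$ does not depend on directions with $|\ip ax|<h_i(x)-2\delta$.

Let $Z_B=\int_{\R^k}e^{-|x|^2/2-\sum_ig_i(x)}dx$ and $\Phi(p)=\E\log Z_B$.

\begin{lemma}\label{l:gap}
For $p\le p_0$, $\Var\log Z_B\le Cke^{-t^2/8}$. For every $\gamma\in(0,1]$ there are $p<p'\le\min\{(1+\gamma)p,p_0\}$ with $\Phi(p)-\Phi(p')\ge c\gamma k/t^5$.
\end{lemma}

\begin{proof}
Let $\pi$ be the normalized law of the block. If $a\notin\Pi_i$, then adding $a$ changes $g_i$ only on $E_a=\{x:|\ip ax|\ge h_0(x)-2\delta\}$. Since $\pi$ is even and $1$-strongly log-concave, $\pi(E_a)\le2e^{-t^2/8}$. So adding $a$ lowers $\log Z_B$ by at most $2\pi(E_a)$. By \eqref{e:c1}, $\sum_{i,a}\pi(E_a)\le Cn|\mathcal N|\sigma=Ck/p_0$. The Efron--Stein inequality and differentiation in $p$ now give
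\[
\Var\log Z_B\le4p\,\E\sum_{i,a}\pi(E_a)^2\le Cke^{-t^2/8},\qquad|\Phi'(p)|\le Ck/p_0 .
\]

We next bound $\Phi(p_0)$. We use the elementary inequality
\begin{equation}\label{e:ab}
1-(1-e^{-\alpha})(1-e^{-\beta})\le e^{-c\min\{\alpha,\beta,\alpha\beta\}}\qquad(\alpha,\beta\ge0).
\end{equation}
Let $p=p_0$ and $|x|\ge(1-t^{-2})r_0$. By \eqref{e:c3}, $h_i(x)\ge h_0(x)+2/t$ with probability at least $1-e^{-c\lambda}$. In that case \eqref{e:mor} gives $g_i(x)-g_0(x)\ge\sqrt\ell/t^2$. Always $g_i\ge g_0$. By \eqref{e:ab}, $\E e^{-(g_i-g_0)(x)}\le e^{-c\lambda/t^4}$, and so
\[
\E e^{-\sum_i(g_i-g_0)(x)}\le e^{-ck/t^4}.
\]
Let $\pi_0$ be the law of the block at $p=0$. It is proportional to $e^{-|x|^2/2}$ on $|x|\le r_0$, so scaling gives $\pi_0(|x|<(1-t^{-2})r_0)\le e^{-k/(2t^2)}$. Average over $x\sim\pi_0$, and apply \eqref{e:ab} and Jensen's inequality. This gives $\Phi(0)-\Phi(p_0)\ge ck/t^4$.

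By the bound on $\Phi'$, at least half of this drop occurs on $[cp_0/t^4,p_0]$. That interval splits into $O(t/\gamma)$ intervals whose endpoints have ratio at most $1+\gamma$. One of them has the required drop.
\end{proof}

\begin{lemma}\label{l:info}
For these $p,p'$, each query adds at most $Ct^2\gamma^2\min\{1,\lambda\}$ per block to the KL divergence.
\end{lemma}

\begin{proof}
We answer a query $(i,x)$ by revealing the coins of $\Pi_i$ in decreasing order of $|\ip ax|$. This can only increase the divergence.

First reveal coins until a present direction is found or the level $h_0(x)$ is reached. This determines $h_i(x)$. Given the past, the expected number of new coins under $p$ is at most $\min\{1/p,C|\mathcal N|\sigma\}$. Then reveal the coins with $h_i(x)-2\delta\le|\ip ax|\le h_i(x)$. By \eqref{e:c2} there are at most $Ct\delta|\mathcal N|\sigma$ of them. The revealed coins determine $g_i$ near $x$.

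Each new coin contributes at most $2p\gamma^2$. The total is at most $C\gamma^2(\min\{1,\lambda\}+\lambda/\sqrt\ell)$, and $\lambda/\sqrt\ell\le\min\{2\lambda,Ct^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lb}(1)]
Take $\gamma=Ct^5\ep/d$, and suppose first that $\gamma\le1$. By Lemma~\ref{l:gap}, the means of $\log Z$ under $p$ and $p'$ differ by at least $10\ep$. Both variances are at most $Cde^{-t^2/8}\le\ep^2/100$. By Lemma~\ref{l:info}, the number of queries is at least
\[
\frac{ck}{dt^2\gamma^2\min\{1,\lambda\}}=\frac{c\max\{k,n\}}{dt^2\gamma^2}=\Omega\Bigl(\frac{d\max\{k,n\}}{t^{12}\ep^2}\Bigr).
\]
If $\gamma>1$, this quantity is $O(m)$, so the bound still holds. Now apply \eqref{e:cases}.
\end{proof}

\subsection{Noisy queries}

\begin{proof}[Proof of Theorem~\ref{t:lb}(2)]
The first term is part 1 with $m=1$. For the last term, distinguishing $f$ from $f+10\ep$ under Gaussian value noise takes $\Omega(\sigma_0^2/\ep^2)$ queries. We prove the middle term, even for exact values.

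Let $k=\lceil C\log(d/\ep)\rceil$. Choose a smooth $\beta:\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1/k,\infty)$, with $|\beta'|\le Ck$ and $|\beta''|\le Ck^2$. For $s\in\{\pm1\}^k$, let $\psi_s(x)=\prod_j\beta(s_jx_j)$. These functions are supported in different orthants, and their Hessians have norm at most $Ck^3$.

Let $f=|x|^2/2+G$, where $G$ is the sum, over $\lfloor d/k\rfloor$ blocks, of $\sum_se_s\psi_s$. All the coefficients $e_s$ are independent $N(0,b)$ variables, with $b=k^{-8}$ or $b=(1+\gamma)k^{-8}$, where $\gamma=Ck^9\ep/d$. We may assume $\gamma\le1$, since otherwise the claimed bound is trivial. With probability $0.999$, all coefficients are $O(k^{-7/2})$. Then $\|\nabla^2G\|\le1/3$, $|\nabla G|^2\le d$ and $f(0)\le f^*+d$. After rescaling by a constant, $f$ is an admissible instance with $\kappa=2$.

The normalizing constant of a block, divided by $(2\pi)^{k/2}$, is an average of $2^k$ independent terms of bounded variance, one for each orthant. Its mean is $\E e^{b\psi^2/2}$, where $\psi=\prod_j\beta(|X_j|)$ and $X\sim N(0,I_k)$. Since $\Pr(\psi=1)\ge c$, the two values of $\log\E Z$ differ by at least $c\gamma d/k^9\ge10\ep$. The relative variance of $Z$ is at most $Cd2^{-k}\le\ep^2/1000$.

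Let $q=\min\{1,Cd/\sigma_1^2\}$. The oracle returns the exact value. As its gradient it returns $x+\nabla G(x)/q$ with probability $q$, and $x$ otherwise. This estimate is unbiased and has variance at most $\sigma_1^2$. A query reveals, on average, at most $1+qd$ linear functionals of the Gaussian coefficient vector. After orthonormalization against earlier functionals, each new one is a fresh $N(0,b)$ variable, and adds $O(\gamma^2)$ to the KL divergence. The number of queries is therefore at least
\[
\frac c{\gamma^2(1+qd)}=\tOm\bigl(\min\{\sigma_1^2,d^2\}/\ep^2\bigr).\qedhere
\]
\end{proof}

\section{Tools and Auxiliary Results}\label{a:tools}

\begin{theorem}[Convex optimization]\label{t:opt}
Let $J$ be $1$-strongly convex and $\kappa$-smooth on $\R^D$. Given a point whose gap is at most $\Delta$, a point with expected gap at most $v$ can be found using any of the following:
\begin{enumerate}
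\item[(a)] $O(\sqrt\kappa\log(2+\Delta/v)+\sigma^2/v)$ unbiased gradient estimates of variance at most $\sigma^2$ \cite{GL};
\item[(b)] $O((m+\sqrt{m\kappa})\log(2+m+\kappa\Delta/v))$ gradients of summands, if $J$ is an average of $m$ convex $O(\kappa)$-smooth functions \cite[Theorem 2]{LLZ};
\item[(c)] $O(D\log(2+\kappa\Delta/v))$ exact values and gradients, by the center of gravity method \cite[Theorem 2.1]{Bub}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Log-concave laws]\label{t:lc}
Let $\nu\propto e^{-F}$ be a log-concave law on $\R^d$, with $\nabla F$ locally Lipschitz.
\begin{enumerate}
\item[(a)] Marginals of log-concave functions are log-concave (Pr\'ekopa). If $\ell$ is affine and $\nu(|\ell|\le1)\ge0.9$, then $\nu(|\ell|>s)\le e^{-cs}$ for $s\ge1$ (Borell). If $\nu$ is nearly isotropic, then $\nu(\ip yx\ge c|y|)\ge c$ for all $y$. See \cite{LV07}.
\item[(b)] If $\nu$ is nearly isotropic, its Poincar\'e constant is $O(\log2d)$ \cite{Kla}. Hence a $1$-Lipschitz function exceeds its mean by $s\sqrt{\log2d}$ with probability at most $Ce^{-cs}$. If $F$ is $1$-strongly convex, the Poincar\'e constant is at most $1$, and a $1$-Lipschitz function exceeds its mean by $s$ with probability at most $e^{-s^2/2}$ \cite{BGL}.
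\item[(c)] The functions $\chi=\ip{\nabla F}{\nabla h}-\Delta h$, for $h\in C_c^\infty$, are dense among the mean-zero functions in $L^2(\nu)$. They satisfy the Bochner identity $\E\chi^2=\E\|\nabla^2h\|_{\mathrm F}^2+\E\,\nabla h^\top\nabla^2F\,\nabla h$ \cite{CFM,BGL}.
\item[(d)] Suppose $F$ is $B^{-1}$-strongly convex and $|\nabla F(x)|\le B(1+|x|)^3$. Then $\nu$ can be sampled within total variation distance $1/B$ using a number of evaluations of $F$ polynomial in $d$ and $B$ \cite{LV06,LV07}.
\end{enumerate}
\end{theorem}

\end{document}
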